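\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\teich}{\mathcal T}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\pml}{\mathcal{PML}}
\DeclareMathOperator{\ext}{EL}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Divergent earthquakes]{Divergent earthquakes in the horofunction compactification of the Teichm\"uller metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an earthquake directed by a decomposable measured lamination on a closed surface has no limit in the Gardiner--Masur compactification. We prove this for every starting point when the lamination is not a multicurve, and outside a set of starting points of codimension at least one when it is. This settles a conjecture of Jiang and Su and, up to that exceptional set, the divergence of earthquakes conjectured by Fortier Bourque. The expected converse is false: in every genus, there is an ergodic lamination all of whose earthquakes diverge. Along the way, we prove that every earthquake not directed by a multicurve pinches curves to length $e^{-\delta\sqrt t}$ at arbitrarily large times $t$.
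\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$. Its Teichm\"uller space $\teich(S)$ can be compactified by recording the ratios of either the hyperbolic lengths or the extremal lengths of curves. The first choice gives Thurston's compactification. The second gives that of Gardiner and Masur \cite{GM}, which Liu and Su identified with the horofunction compactification of the Teichm\"uller metric \cite{LiuSu}.

In Thurston's compactification, the earthquake $X_t=E_{t\lambda}X$ directed by a measured lamination $\lambda$ always tends to the projective class $[\lambda]$ as $t\to\infty$. Jiang and Su asked what it does in the Gardiner--Masur compactification \cite[Question 1]{JiangSu}. They proved that it converges if $\lambda$ is a simple closed curve or is filling and uniquely ergodic, and conjectured that it can diverge if $\lambda$ is a multicurve. Fortier Bourque later found a divergent Teichm\"uller horocycle. He proposed that horocycles and earthquakes always diverge unless the lamination directing them is \emph{indecomposable}, that is, a weighted curve or an ergodic measure on a minimal lamination \cite[Section 6]{FB}. To our knowledge, no divergent earthquake has appeared in the literature.

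Our main result concerns the earthquake half of this conjecture. From now on, convergence and divergence refer to the Gardiner--Masur compactification.

\begin{thm}\label{thm:main}
Let $\lambda$ be a decomposable measured lamination on $S$.
\begin{enumerate}[(a)]
\item If $\lambda$ is not a multicurve, then $E_{t\lambda}X$ diverges for every $X\in\teich(S)$.
\item If $\lambda$ is a multicurve, then $E_{t\lambda}X$ diverges for every $X$ outside a set of Hausdorff dimension at most $6g-7$. It diverges for every $X$ if one component of $\lambda$ lies in a one-holed torus bounded by another.
\end{enumerate}
\end{thm}

Part (b) proves the conjecture of Jiang and Su. We have not been able to show that the exceptional set is always empty.

Indecomposable laminations behave as predicted at most times.

\begin{thm}\label{thm:converge}
If $\lambda$ is indecomposable, then $E_{t\lambda}X$ converges to $[\lambda]$ along a set of times of density one, for every $X$. If the support of $\lambda$ carries only one transverse measure up to scale, then $E_{t\lambda}X$ converges to $[\lambda]$.
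\end{thm}

The remaining times cannot be ignored, however. Indecomposability does not imply convergence, and convergence does not imply unique ergodicity.

\begin{thm}\label{thm:ergodic}
There are measured laminations $\lambda$ and $\lambda'$ on $S$, both minimal, filling, and ergodic but not uniquely ergodic, such that every earthquake directed by $\lambda$ diverges and every earthquake directed by $\lambda'$ converges.
\end{thm}

The proof of Theorem \ref{thm:main}(a) compares two kinds of accumulation points. Let $\lambda_1,\ldots,\lambda_k$ be the indecomposable components of $\lambda$. We first compute all limits along times at which $X_t$ is thick (Proposition \ref{prop:thick}). We then find times at which $X_t$ is so thin that extremal length is asymptotically a weighted sum of the squares $i(\cdot,\lambda_j)^2$ (Proposition \ref{prop:thin}). When $k\geq 2$, no limit is of both kinds. The thin times come from the following result, where $\sys$ is the length of the shortest closed geodesic.

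\begin{thm}\label{thm:pinch}
If $\lambda$ is not a multicurve, then for every $X$ there is a $\delta>0$ such that $\sys(E_{t\lambda}X)\leq e^{-\delta\sqrt t}$ for arbitrarily large $t$.
\end{thm}

The power $\sqrt t$ is optimal. In particular, such an earthquake is unbounded in moduli space. That consequence is stated as a problem in \cite[Appendix A]{AW} and is closely related to the work of Smillie and Weiss on minimal sets \cite{SW}. Cusp excursions of typical earthquakes on the punctured torus were studied by Fu \cite{Fu}. We prove Theorem \ref{thm:pinch} using Mirzakhani's conjugacy between the earthquake and horocycle flows \cite{Mirzakhani}, as extended by Calderon and Farre \cite{CF}.

An earthquake along a multicurve stays thick, so part (b) needs another idea. We show that the regularity of extremal length, as a function of the weights on the multicurve, changes along the path.

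\section{Definitions}

This section fixes notation and lists the known results that we use. A \emph{curve} is a homotopy class of essential simple closed curves. The letter $C$ denotes constants that may change from line to line.

\subsection*{Measured laminations}
We identify the space $\ml$ of measured laminations with the space of measured foliations, and write $\pml$ for its projectivization. Weighted curves are dense in $\ml$. Laminations with zero intersection number can be added, and the intersection number $i$ is additive on such sums. Every non-zero $\lambda$ is uniquely a sum $\lambda_1+\cdots+\lambda_k$ of pairwise non-proportional indecomposable laminations. It is \emph{decomposable} if $k\geq2$. The following is proved in \cite[Section 6]{WalshThurston}.

\begin{lem}[Walsh]\label{lem:walsh}
For every $\varepsilon>0$ there is a curve $\gamma$ such that $i(\gamma,\lambda_j)<\varepsilon\, i(\gamma,\lambda_1)$ for all $j\geq 2$.
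\end{lem}

Let $PX$ be the bundle of tangent lines to a hyperbolic surface $X$. The product of the transverse measure of $\nu\in\ml$ with arclength is a measure $m_\nu$ on $PX$ whose mass is the hyperbolic length $\ell(\nu,X)$. The map $\nu\mapsto m_\nu$ is an embedding for the weak-$*$ topology \cite{Bonahon}.

For $f:PX\to\RR$, let $\|f\|$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$. Let $A_Lf(v)$ be the average of $f$ over the geodesic segment of length $2L$ centered at $v$. Then $\|A_Lf\|\leq Ce^L\|f\|$ and $\int A_Lf\,dm_\nu=\int f\,dm_\nu$. If $\bar f_j$ is the mean of $f$ with respect to $m_{\lambda_j}$, the ergodic theorem gives
\begin{equation}\label{eq:birkhoff}
A_Lf\to\bar f_j\quad\text{in }L^1(m_{\lambda_j})\text{ as }L\to\infty.
\end{equation}
If $\lambda_j$ is a weighted curve, the convergence is uniform along it.

\subsection*{Extremal length}
The extremal length $\ext(\nu,Y)$ is the area of the holomorphic quadratic differential on $Y$ with horizontal foliation $\nu$. This differential exists, is unique, and depends continuously on $(\nu,Y)$ \cite{HM}. We have
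\begin{equation}\label{eq:dual}
\ext^{1/2}(\gamma,Y)=\max\{i(\gamma,\nu):\ext(\nu,Y)\leq1\}.
\end{equation}
The \emph{Dirichlet principle} says that $\ext(\nu,Y)\leq\int_Y|\eta|^2$ if a measured foliation representing $\nu$ is given locally by closed $1$-forms $\pm\eta$. See \cite{Gardiner,GM} for these two facts.

If $\rho$ is a conformal metric and $\nu$ is a weighted multicurve, let $\ell_\rho(\nu)$ be the weighted sum of the infimal $\rho$-lengths of its components. The length--area inequality reads
\begin{equation}\label{eq:lengtharea}
\ext(\nu,Y)\geq\frac{\ell_\rho(\nu)^2}{\area(\rho)}\geq2\ell_\rho(\nu)-\area(\rho).
\end{equation}
When $\rho=|q|^{1/2}$ for a non-zero quadratic differential $q$, we write $\ell_q$ for $\ell_\rho$. This function extends continuously to $\ml$, where it is additive and positive away from $0$ \cite{DLR}. For such metrics and for the hyperbolic metric, \eqref{eq:lengtharea} holds on all of $\ml$.

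\subsection*{The Gardiner--Masur compactification}
This is the closure of the image of $\teich(S)$ under the map $Y\mapsto[\ext^{1/2}(\gamma,Y)]_\gamma$ to the projective space of non-negative functions on the set of curves. It is compact and metrizable, and we fix a metric $\dist$ on it. Its boundary contains $\pml$ via $[\nu]\mapsto[i(\gamma,\nu)]_\gamma$ \cite{GM}. Mapping classes act on the left, so that $\ext(\phi\gamma,\phi Y)=\ext(\gamma,Y)$.

\subsection*{Collars and twisting}
The \emph{collar} of a simple closed geodesic $\beta$ of length $\ell$ is its neighborhood of radius $\operatorname{arcsinh}(1/\sinh(\ell/2))$. It is embedded, and any other simple closed geodesic meets it in arcs that cross it. We call $\beta$ \emph{short} if $\ell\leq1$. Short geodesics have disjoint collars of radius at least $\max(1,\log(1/\ell))$, outside of which the injectivity radius is bounded below \cite[Chapter 4]{Buser}. In particular,
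\begin{equation}\label{eq:collar}
\ell(\nu,Y)\geq 2\,i(\nu,\beta)\log(1/\ell(\beta,Y))\quad\text{for all }\nu\in\ml.
\end{equation}

Put $M_\beta=\pi/\ell$. For a lift $b$ of $\beta$, let $z_b$ be a conformal map from $\HH^2$ to the strip $0<\im z<M_\beta$ conjugating the stabilizer of $b$ to the integer translations. At distance $r$ from $b$ we have
\begin{equation}\label{eq:flat}
|dz_b|=\frac{ds}{\ell\cosh r},
\end{equation}
where $ds$ is the hyperbolic metric. If a geodesic crosses $b$ at an angle $\theta\in(0,\pi)$, its endpoints in the strip differ by $\Delta=\tau+iM_\beta$, where $\tau=\frac2\ell\log\cot\frac\theta2$ is its \emph{twisting number}. The twisting numbers of disjoint geodesics differ by at most $1$, and the $n$-th power of the Dehn twist $T_\beta$ changes twisting numbers by $\pm n+O(1)$ \cite[Section 3]{Minsky}.

\subsection*{Earthquakes}
We use right earthquakes. Reversing the orientation of $S$ gives the same results for left ones. The surface $E_\lambda X$ depends continuously on $(\lambda,X)$. Along $X_t=E_{t\lambda}X$, the length of a curve is convex, and its derivative is the $\lambda$-integral of the cosine of the suitably oriented crossing angle \cite{Kerckhoff}. For all $\nu\in\ml$ and $s,t\in\RR$,
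\begin{equation}\label{eq:quake}
\big|\,\ell(\nu,X_t)-|t-s|\,i(\nu,\lambda)\,\big|\leq\ell(\nu,X_s)
\end{equation}
(see for instance \cite[Lemma 7.1]{BS}). Hence $\ell_j:=\ell(\lambda_j,X_t)$ does not depend on $t$. We also need the following non-divergence theorem \cite{MW}.

\begin{thm}[Minsky--Weiss]\label{thm:MW}
For every earthquake $X_t$ and every $\eta>0$, there is an $\varepsilon>0$ such that $\{t\geq0:\sys(X_t)<\varepsilon\}$ has upper density at most $\eta$.
\end{thm}

\subsection*{The orthogeodesic foliation}
The \emph{spine} of $Y\setminus\lambda$ is the set of points joined to $\lambda$ by more than one shortest segment. It is a graph with geodesic edges. The shortest segments from the spine to $\lambda$ fit together into a foliation $\mathcal O_\lambda(Y)$ of $Y$. This foliation is orthogonal to $\lambda$, is singular at the vertices of the spine, and is measured by length along $\lambda$. Let $h_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The following is part of \cite[Theorem D]{CF}.

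\begin{thm}[Calderon--Farre]\label{thm:CF}
For every $X$ and every $\lambda\neq 0$, there is a quadratic differential $q$ with horizontal foliation $\lambda$ such that the vertical foliation of $h_tq$ is equivalent to $\mathcal O_\lambda(X_t)$ for all $t$.
\end{thm}

\section{Limits through the thick part}

A curve that is not too long on $X_t$ must follow the leaves of $\lambda$ when it is drawn on $X$. Our first lemma makes this quantitative. All the measures in it live on $PX$.

\begin{lem}\label{lem:shadow}
Let $t>0$, let $\beta$ be a curve, and put $\ell=\ell(\beta,X_t)$ and $c=i(\beta,\lambda)$. There are measures $\sigma_j$ of mass $i(\beta,\lambda_j)$, carried by the lines tangent to the support of $\lambda_j$, with the following properties.
\begin{enumerate}[(i)]
\item If $\sigma=\sum_j\sigma_j$ and $f$ is Lipschitz, then
\[
\left|\int f\,dm_\beta-t\int f\,d\sigma\right|\leq C\|f\|\big(\ell+\sqrt{\ell\,tc}\,\big)
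\]
for a universal constant $C$.
\item Suppose that $\lambda_j$ is not a weighted curve and that $w>0$ is at most the radius of the collar of $\beta$ in $X_t$. Then $\int A_wh\,d\sigma_j\leq\frac1{2w}\int h\,dm_{\lambda_j}$ for every continuous $h\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $c=0$, then $\ell(\beta,X)=\ell$ and there is nothing to prove. Otherwise, take the image of the geodesic $\beta\subset X_t$ under the inverse of the earthquake map $X\to X_t$. At a closed leaf of weight $a$ this image jumps, and we fill in the jump with the corresponding leaf segment of length $ta$. The result is a closed path $u$ in $X$ homotopic to $\beta$.

In the universal cover, $u(x)=G_x\tilde\beta(x)$, where the isometry $G_x$ is the ordered product of the shears along the leaves crossed up to the point $x$ \cite{Thurston}. Thus $G^{-1}dG=tH\,d\lambda$, where $H$ is a unit infinitesimal translation along the leaf through $\tilde\beta(x)$, and
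\[
du=G_*\big(\tilde\beta'\,dx+tH(\tilde\beta)\,d\lambda\big).
\]
Arclength $dx$ and the transverse measure $d\lambda$ are mutually singular on $\beta$. Hence $u$ has length $\ell+tc$, and it is tangent to $\lambda$ along a set of length $tc$. Let $t\sigma_j$ be the distribution of the tangent lines of $u$ with respect to the part $t\,d\lambda_j$ of its arclength.

The leaf segments of length $2w$ centered on $\beta$ in $X_t$ have disjoint interiors. The earthquake map preserves transverse measures and is an isometry on each non-closed leaf. This proves (ii).

By \eqref{eq:quake}, the excess $e=\operatorname{length}(u)-\ell(\beta,X)$ is at most $2\ell$. Lift $u$ to the annular cover of $X$ associated with $\beta$. Let $r$ be the distance to the closed geodesic, let $p$ be the arclength coordinate of the projection onto it, and let $\psi\in[0,\pi]$ be the angle between $u'$ and the gradient of $p$. Then $dp=(\cos\psi/\cosh r)\,ds$ along $u$, so that
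\[
e=\int_u\Big(1-\frac{\cos\psi}{\cosh r}\Big)ds\geq\frac1C\int_u\min(1,r+\psi)^2\,ds.
\]
Let $\hat f(p)$ be the value of $f$ on the tangent line to the closed geodesic at $p$. Then $\int f\,dm_\beta=\int_u\hat f\,dp$ and $|f(u')-\hat f|\leq C\|f\|\min(1,r+\psi)$. The Cauchy--Schwarz inequality gives
\[
\left|\int_uf(u')\,ds-\int f\,dm_\beta\right|\leq C\|f\|\big(e+\sqrt{e(\ell+tc)}\,\big).
\]
Since $\int_uf(u')\,ds$ is within $\ell\sup|f|$ of $t\int f\,d\sigma$, we obtain (i).
\end{proof}

We can now compute the limits along thick times. For powers of a Dehn multitwist, the formula below is \cite[Corollary 3.4]{FB}, which builds on \cite{GM,JiangSu}. Limits of general sequences of mapping classes acting on $\ml$ are studied in \cite{LiuShi}.

\begin{prop}\label{prop:thick}
Let $t_n\to\infty$ and let $\phi_n$ be mapping classes such that $\phi_n^{-1}X_{t_n}\to Y\in\teich(S)$ and $\phi_n^{-1}\lambda_j/\ell_j\to\nu_j$ for each $j$. Then $X_{t_n}$ converges to
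\begin{equation}\label{eq:thick}
\Big[\ext^{1/2}\Big(\sum_{j=1}^ki(\gamma,\lambda_j)\,\nu_j,\,Y\Big)\Big]_\gamma.
\end{equation}
\end{prop}

The laminations $\phi_n^{-1}\lambda_j/\ell_j$ have length $1$ on $\phi_n^{-1}X_{t_n}$, so the $\nu_j$ are non-zero. They do not intersect one another. By Mumford's compactness theorem, the hypotheses hold along a subsequence whenever $\sys(X_{t_n})$ is bounded below. By Theorem \ref{thm:MW}, every earthquake therefore has an accumulation point of the form \eqref{eq:thick}.

\begin{proof}
Fix a curve $\beta$ and put $\beta_n=\phi_n\beta$. The lengths $\ell(\beta_n,X_{t_n})$ are bounded, so the collars have radius at least some $w>0$. Also $i(\beta_n,\lambda_j)\to\ell_j\,i(\beta,\nu_j)$. Fix a Lipschitz function $f$ and a number $L$. Lemma \ref{lem:shadow}(i) applied to $A_wA_Lf$ gives
\[
\frac1{t_n}\int f\,dm_{\beta_n}=\sum_j\int A_wA_Lf\,d\sigma_{n,j}+o(1).
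\]
The $j$-th term differs from $\bar f_j\,i(\beta_n,\lambda_j)$ by at most $\int A_w|A_Lf-\bar f_j|\,d\sigma_{n,j}$. This error tends to $0$ as $L\to\infty$, uniformly in $n$. Indeed, we can use uniform convergence if $\lambda_j$ is a weighted curve, and Lemma \ref{lem:shadow}(ii) with \eqref{eq:birkhoff} otherwise. Hence $\beta_n/t_n\to\sum_ji(\beta,\nu_j)\lambda_j$ in $\ml$.

Intersecting with a curve $\gamma$, we find
\[
i(\phi_n^{-1}\gamma/t_n,\beta)=i(\gamma,\beta_n/t_n)\to\sum_ji(\gamma,\lambda_j)\,i(\nu_j,\beta).
\]
As $\beta$ is arbitrary, $\phi_n^{-1}\gamma/t_n\to\sum_ji(\gamma,\lambda_j)\nu_j$. The result follows from the continuity of extremal length, since $\ext(\gamma,X_{t_n})/t_n^2=\ext(\phi_n^{-1}\gamma/t_n,\phi_n^{-1}X_{t_n})$.
\end{proof}

The property of these limits that we need is the following.

\begin{lem}\label{lem:notdiagonal}
If $k\geq2$, then \eqref{eq:thick} is not of the form
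\begin{equation}\label{eq:diagonal}
\Big[\Big(\sum_{j=1}^kb_j\,i(\gamma,\lambda_j)^2\Big)^{1/2}\Big]_\gamma,\qquad b_j\geq0.
\end{equation}
\end{lem}

\begin{proof}
Suppose that it is. After scaling the $b_j$, we have $\ext(\sum x_j\nu_j,Y)=\sum b_jx_j^2$ whenever $x_j=i(\gamma,\lambda_j)$ for some $\gamma\in\ml$. Laminations that cross $\lambda_2$ are dense. By Lemma \ref{lem:walsh}, these vectors therefore include some of the form $(1,x_2,\ldots,x_k)$ with $(x_2,\ldots,x_k)$ non-zero and arbitrarily small. In particular, $b_1=\ext(\nu_1,Y)$.

Let $q$ be the differential on $Y$ with horizontal foliation $\nu_1$. Its area and $\ell_q(\nu_1)$ both equal $b_1$, so \eqref{eq:lengtharea} yields
\[
b_1+\sum_{j\geq2}b_jx_j^2\geq b_1+2\sum_{j\geq2}\ell_q(\nu_j)\,x_j.
\]
Since each $\ell_q(\nu_j)$ is positive, this fails for small non-zero $(x_2,\ldots,x_k)$.
\end{proof}

Lemma \ref{lem:shadow} also gives a criterion for convergence that does not require thickness.

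\begin{prop}\label{prop:unique}
Suppose that $Z_n\to Z$ in $\teich(S)$ and that $Y_n=E_{\mu_n}Z_n$ leaves every compact set. Suppose also that the supports of the $\mu_n$ converge in the Hausdorff topology to a geodesic lamination that carries only one transverse measure $\nu$ up to scale. Then $Y_n\to[\nu]$.
\end{prop}

\begin{proof}
Let $B_n=\{\xi\in\ml:\ext(\xi,Y_n)\leq1\}$ and let $R_n$ be the maximum of $\ell(\cdot,Z_n)$ on $B_n$. By \eqref{eq:dual}, $R_n\to\infty$. For $\xi\in B_n$ we have $\ell(\xi,Y_n)\leq C$ by \eqref{eq:lengtharea}, hence $i(\xi,\mu_n)\leq R_n+C$ by \eqref{eq:quake}.

Let $f_n$ be the distance in $PZ_n$ to the set of lines tangent to $\mu_n$. Lemma \ref{lem:shadow}(i) is homogeneous in $\beta$, so it gives $\int f_n\,dm_\xi\leq C\sqrt{R_n}$ for weighted curves in $B_n$. The same holds on all of $B_n$ by continuity. Thus if $\xi_n\in B_n$, any limit of $\xi_n/R_n$ is carried by the Hausdorff limit of the supports. Normalizing $\ell(\nu,Z)=1$, it equals $s\nu$ with $s\in[0,1]$, and $s=1$ if $\xi_n$ realizes $R_n$. By \eqref{eq:dual}, $\ext^{1/2}(\gamma,Y_n)/R_n\to i(\gamma,\nu)$ for every curve $\gamma$.
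\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converge}]
When $k=1$, the point \eqref{eq:thick} is $[\lambda]$. So for any neighborhood $U$ of $[\lambda]$ and any $\varepsilon>0$, we have $X_t\in U$ for all large $t$ with $\sys(X_t)\geq\varepsilon$. By Theorem \ref{thm:MW}, the set $\{t\geq 0:X_t\notin U\}$ has density zero. The first claim follows by a diagonal argument. The second follows from Proposition \ref{prop:unique}, as $X_t$ leaves every compact set by \eqref{eq:quake}.
\end{proof}

\section{Limits through the thin part}

The goal of this section is to prove the following.

\begin{prop}\label{prop:thin}
If $\lambda$ is not a multicurve, then every earthquake directed by $\lambda$ has an accumulation point of the form \eqref{eq:diagonal}.
\end{prop}

Together with Proposition \ref{prop:thick} and Lemma \ref{lem:notdiagonal}, this implies Theorem \ref{thm:main}(a). Note that \eqref{eq:diagonal} is also the form taken by limits of Teichm\"uller rays \cite{WalshTeich}.

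We begin with a version of Minsky's estimate for extremal length \cite[Theorem 4.2]{Minsky} in which the error is additive rather than multiplicative.

\begin{lem}\label{lem:collars}
One can assign a weight $W_\beta\geq\ell(\beta,Y)^{-1/2}$ to each short geodesic $\beta$ on each $Y\in\teich(S)$ so that for every curve $\gamma$,
\[
\Big|\ext^{1/2}(\gamma,Y)-\Big(\sum_{\beta\text{ short}}W_\beta^2\,i(\gamma,\beta)^2\Big)^{1/2}\Big|\leq C_\gamma\big(1+\ell(\gamma,Y)\big)
\]
and
\[
W_\beta\,i(\gamma,\beta)\leq C_\gamma\,\ell(\gamma,Y)\,\ell(\beta,Y)^{-1/2},
\]
where $C_\gamma$ does not depend on $Y$.
\end{lem}

\begin{proof}
If $\gamma$ is short, then its extremal length is bounded and the sum vanishes, so assume that it is not. In the coordinate $z_b$, the collar of a short geodesic $\beta$ is a cylinder of circumference $1$ and height $M'_\beta=M_\beta-O(1)\geq 1$. Each crossing of $\gamma$ with $\beta$ has a displacement $\Delta=\tau+iM_\beta$. By \eqref{eq:flat}, all but $O(1)$ of this displacement occurs inside the collar. Let $D_\beta$ be the sum of $|\Delta|$ over these crossings, and put
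\[
a_\beta=D_\beta/M_\beta,\qquad a=\sum_\beta a_\beta,\qquad R^2=\sum_\beta D_\beta^2/M_\beta.
\]
Since $ds\geq\pi|dz_b|/M_\beta$ and each crossing arc has length at least $2$, we have $a\leq C\ell(\gamma,Y)$. We claim that $\ext^{1/2}(\gamma,Y)=R+O(\ell(\gamma,Y))$.

For the upper bound, take $q$ of area $1$ with $\ell_q(\gamma)=\ext^{1/2}(\gamma,Y)$. Outside the collars and on their boundaries, $|q|^{1/2}\leq C\,ds$ by the mean value inequality. In the collar of $\beta$, write $q=\varphi(z)\,dz^2$ and let $\varphi_\beta$ be the constant Fourier coefficient of $\varphi$. Since $\varphi$ is bounded on the boundary,
\begin{equation}\label{eq:fourier}
|\varphi|^{1/2}\leq|\varphi_\beta|^{1/2}+Ce^{-\pi d}\qquad\text{and}\qquad\sum_\beta|\varphi_\beta|M'_\beta\leq1,
\end{equation}
where $d$ is the Euclidean distance to the boundary of the collar. Replace each arc of the geodesic $\gamma$ in a collar by a Euclidean segment. This gives
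\[
\ell_q(\gamma)\leq\sum_\beta|\varphi_\beta|^{1/2}D_\beta+C\ell(\gamma,Y)\leq\Big(\sum_\beta D_\beta^2/M'_\beta\Big)^{1/2}+C\ell(\gamma,Y).
\]
The upper bound follows because $D_\beta^2/M'_\beta=D_\beta^2/M_\beta+O(a_\beta^2)$.

For the lower bound, assume $R>0$ and fix an oriented lift $\tilde\gamma$. For each lift $b$ of a short geodesic $\beta$ that it crosses, put $\Delta_b=\int_{\tilde\gamma}dz_b$ and $a_b=a_\beta$. Consider the closed $1$-form
\[
\omega=\sum_b\frac{a_b}{|\Delta_b|}\re\big(\overline{\Delta_b}\,dz_b\big)
\]
on $\HH^2$. At distance $r$ outside the collar of $b$ we have $|dz_b|\leq Ce^{-r}ds$. These collars are disjoint, linearly ordered, and at least $2$ wide. Thus the series converges, and $|\omega|$ is bounded by the lift of the metric $\rho$ obtained from $Ca\,ds$ by adding $a_\beta|dz|$ on each collar. We have $\area(\rho)^{1/2}\leq R+Ca$. The form $\omega$ is invariant under the stabilizer of $\tilde\gamma$, and unfolding the sum shows that its period is $\sum a_\beta D_\beta=R^2$. Hence $\ell_\rho(\gamma)\geq R^2$ and
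\[
\ext^{1/2}(\gamma,Y)\geq R^2/(R+Ca)\geq R-Ca.
\]
This proves the claim.

Finally, fix a finite filling set of curves. For each short $\beta$, let $\Delta_\beta$ be the displacement of one crossing of one of these curves $\gamma'$ with $\beta$, and put $W_\beta=|\Delta_\beta|/\sqrt{M_\beta}\geq\sqrt{M_\beta}$. Two arcs in the collar whose twisting numbers differ by $n$ meet at least $n-O(1)$ times. So every displacement of $\gamma$ is within $i(\gamma,\gamma')+O(1)$ of $\Delta_\beta$, and $D_\beta$ is within $C_\gamma\, i(\gamma,\beta)$ of $|\Delta_\beta|\,i(\gamma,\beta)$. Both inequalities now follow, since $i(\gamma,\beta)\leq a_\beta\leq C\ell(\gamma,Y)$.
\end{proof}

Next we produce very short curves. We need them at several comparable times, so we prove a stronger form of Theorem \ref{thm:pinch}.

\begin{prop}\label{prop:pinch}
Suppose that $\lambda$ is not a multicurve and let $N\geq1$. There are numbers $w_n\to\infty$, distinct $u_1,\ldots,u_N>0$, and times $t_{n,p}$ such that
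\[
t_{n,p}/w_n^2\to u_p\qquad\text{and}\qquad\sys(X_{t_{n,p}})\leq e^{-2w_n}\qquad(1\leq p\leq N).
\]
\end{prop}

\begin{proof}
Let $q$ be given by Theorem \ref{thm:CF}. Put $d_T=\operatorname{diag}(T^{-1/2},T^{1/2})$, so that $d_Th_t=h_{t/T}d_T$.

The horizontal foliation of $q$ has a minimal component. The first returns to a vertical segment $J$ in this component cut it into rectangles of height at most $|J|$, whose number is bounded in terms of $g$. One of them has area bounded below independently of $J$. Let $T$ be its ratio of width to height and let $|J|\to0$. We obtain $T_n\to\infty$ such that $q_n=d_{T_n}q$ contains an embedded open square of a fixed size. Let $o_n$ be its center.

Give the Riemann surface underlying $q_n$ its hyperbolic metric. The injectivity radius at $o_n$ is bounded below. Otherwise $o_n$ would lie deeper and deeper in a collar, and \eqref{eq:fourier} would give essential loops through $o_n$ too short to leave the square. After passing to a subsequence, the pointed surfaces converge to a hyperbolic surface of finite area. By Montel's theorem and Fatou's lemma, we may also assume that $q_n$ converges on compact sets to an integrable holomorphic quadratic differential $q_\infty$. The Schwarz lemma applied to the square shows that $|q_n|/ds^2$ is bounded below at $o_n$, so $q_\infty\neq0$.

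By a theorem of Masur \cite{Masur}, applied to a branched cover if necessary, the directions of closed regular trajectories of $q_\infty$ are dense. Choose $N$ compact flat cylinders in $q_\infty$ that avoid the zeros and punctures, and whose core curves have holonomies $(x,y)$ with distinct positive values of $-x/y$. For large $n$, each of them persists as a cylinder in $q_n$ with nearly the same holonomy $(x_n,y_n)$ and nearly the same area. Put $t=-T_nx_n/y_n$. In $h_{t/T_n}q_n=d_{T_n}h_tq$, the cylinder is vertical and has width at least $5\delta$, where $\delta>0$ does not depend on $n$ or on the cylinder. In $h_tq$, it is vertical and has width at least $5w_n$, where $w_n=\delta\sqrt{T_n}$. These $N$ times $t$ are the $t_{n,p}$.

It follows that $\mathcal O_\lambda(X_t)$ contains an open annulus of closed regular leaves of transverse measure $w=5w_n$. The lamination and the spine cut this annulus into countably many bands. Each band has the form $\{|x|<w/2,\ 0<r<r(x)\}$ in Fermi coordinates along a leaf of $\lambda$. Its top is a single geodesic arc, since the annulus contains no vertex of the spine. Therefore $\tanh r(x)$ is a linear combination of $\cosh x$ and $\sinh x$, and the area of the band is
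\[
\int_{-w/2}^{w/2}\sinh r(x)\,dx\geq\int_{-w/2}^{w/2}\tanh r(x)\,dx=2\sinh(w/2)\tanh r(0).
\]
The bands have total area at most $4\pi(g-1)$, so the numbers $r(0)$ add up to at most $Ce^{-w/2}$ when $w$ is large. Their sum is the length of the middle leaf of the annulus, because a transversal meets $\lambda$ in a set of length zero. Thus $\sys(X_t)\leq Ce^{-5w_n/2}\leq e^{-2w_n}$ for large $n$.
\end{proof}

To see that the power $\sqrt t$ cannot be improved, let $\lambda$ be an invariant lamination of a pseudo-Anosov map. Then $i(\beta,\lambda)\,\ell(\beta,X)$ is bounded below over all curves $\beta$. If $\beta$ is very short on $X_t$, then \eqref{eq:quake} gives $i(\beta,\lambda)\geq1/(C\sqrt t)$, and \eqref{eq:collar} gives $\ell(\beta,X_t)\geq e^{-C\sqrt t}$.

In general, a short curve on $X_t$ need not be close to any component of $\lambda$. The next lemma shows that it is close to one if it has the right scale. We write $a_n\asymp b_n$ when $a_n/b_n$ stays between two positive constants.

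\begin{lem}\label{lem:pure}
Suppose that $w_n\to\infty$, that $t_n\asymp w_n^2$, and that $\beta_n$ are curves with
\[
\ell(\beta_n,X_{t_n})\leq e^{-w_n}\qquad\text{and}\qquad i(\beta_n,\lambda)\asymp1/w_n.
\]
Then every accumulation point of $[\beta_n]$ in $\pml$ is one of the $[\lambda_j]$.
\end{lem}

\begin{proof}
By \eqref{eq:quake}, $\ell(\beta_n,X)\asymp w_n$. Suppose that $\beta_n/\ell(\beta_n,X)\to\nu$. Fix a Lipschitz function $f$ on $PX$ and put $L=w_n/10$. Let $h_n$ be the distance from $A_Lf$ to the finite set $V=\{\bar f_1,\ldots,\bar f_k\}$. Then $\int h_n\,dm_\lambda\to0$ by \eqref{eq:birkhoff}, and $\|A_Lh_n\|\leq Ce^{w_n/5}$.

The closed leaves of $\lambda$ have constant length, so $\beta_n$ does not cross them for large $n$ by \eqref{eq:collar}. Both parts of Lemma \ref{lem:shadow} then give
\[
\int h_n\,dm_{\beta_n}=\int A_Lh_n\,dm_{\beta_n}\leq\frac{t_n}{2L}\int h_n\,dm_\lambda+Ce^{w_n/5}e^{-w_n/2}\sqrt{w_n}=o(w_n).
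\]
In other words, the mean of $h_n$ along the geodesic $\beta_n\subset X$ tends to zero.

Parametrize this geodesic by $\RR/\ZZ$ at constant speed and let $F_n:\RR/\ZZ\to\RR$ be the restriction of $A_Lf$ to it. The Lipschitz constant of $F_n$ is at most $\sup|f|\cdot\ell(\beta_n,X)/L$, which is bounded. So a subsequence converges uniformly to a continuous function. This function takes values in $V$ by the previous paragraph, hence is constant. Its mean is $\int f\,dm_\nu$, which therefore belongs to $V$.

We have shown that the space of Lipschitz functions is the union of the $k$ subspaces $\{f:\int f\,dm_\nu=\bar f_j\}$. One of them must be the whole space, and then $\nu=\lambda_j/\ell_j$.
\end{proof}

It remains to find times at which all the curves that matter satisfy these hypotheses.

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Apply Proposition \ref{prop:pinch} with $N=3g-2$. Call a curve \emph{deep} at time $t_{n,p}$ if its length at that time is at most $e^{-w_n}$. By \eqref{eq:collar}, every deep curve $\beta$ satisfies $w_n\,i(\beta,\lambda)\leq\ell(\lambda,X)/2$. We claim that for some $p$ and along some subsequence, $w_n\,i(\beta,\lambda)$ is also bounded away from zero over all curves $\beta$ that are deep at time $t_{n,p}$.

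If not, then for each $p$ we can choose curves $\beta_{n,p}$, deep at time $t_{n,p}$, with $i(\beta_{n,p},\lambda)=o(1/w_n)$. By \eqref{eq:collar} and \eqref{eq:quake},
\[
2w_n\,i(\beta_{n,p},\beta_{n,p'})\leq\ell(\beta_{n,p'},X_{t_{n,p}})\leq1+Cw_n^2\,i(\beta_{n,p'},\lambda)=o(w_n).
\]
So for large $n$ these $3g-2$ curves do not intersect, and two of them are the same curve $\beta$. This curve is deep at two times that are at least $w_n^2/C$ apart, so $w_n^2\,i(\beta,\lambda)\leq Ce^{-w_n}$ by \eqref{eq:quake}. Applying \eqref{eq:quake} again gives $\ell(\beta,X)\leq Ce^{-w_n}$, which is absurd for large $n$. This proves the claim.

Write $t_n=t_{n,p}$ along the subsequence given by the claim, and apply Lemma \ref{lem:collars} to $X_{t_n}$. Let $R_n$ be the largest value of $W_\beta\,\ell(\beta,X)$ over the deep curves. Since one of them has length at most $e^{-2w_n}$, we have $R_n\geq\sys(X)\,e^{w_n}$.

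For a fixed curve $\gamma$ we have $\ell(\gamma,X_{t_n})=O(w_n^2)$. So the error term in Lemma \ref{lem:collars} is $o(R_n)$. If $\beta$ is short but not deep, then $W_\beta\,i(\gamma,\beta)=O(w_n^2e^{w_n/2})$ is also $o(R_n)$. After passing to a subsequence, the number of deep curves is constant and the weighted deep curves $W_\beta\,\beta/R_n$ converge in $\ml$. At least one of the limits is non-zero, and each is a multiple of some $\lambda_j$ by Lemma \ref{lem:pure}. Hence $\ext(\gamma,X_{t_n})/R_n^2\to\sum_jb_j\,i(\gamma,\lambda_j)^2$ for every $\gamma$, where the constants $b_j\geq0$ are not all zero.
\end{proof}

\section{Twisting about multicurves}

Let $\alpha$ and $\beta$ be distinct disjoint curves and let $\Sigma$ be the component of $S\setminus\alpha$ containing $\beta$. For $Y\in\teich(S)$, let $q_Y$ be the quadratic differential with horizontal foliation $\alpha$. It consists of one cylinder of height $1$. One component $\Gamma_Y$ of its critical graph is a spine for $\Sigma$, and the $q_Y$-geodesic in the class $\beta$ is a reduced edge path in $\Gamma_Y$. We say that $\beta$ is \emph{obstructed} on $Y$ if this path goes through a zero of $q_Y$ with an angle larger than $\pi$ on both sides. This cannot happen at a simple zero. At a double zero, it means that the path goes straight across.

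We first show that an obstruction at a double zero can be read off from the function
\[
N_Y(y)=\ext(\alpha+y\beta,Y),\qquad y\geq0.
\]
Symmetric examples where this function is not $C^2$ were found by Azemar \cite[Theorem 1.9 and Lemma 7.2]{Azemar}.

\begin{lem}\label{lem:secondorder}
The right derivative $N_Y'(0)$ exists. As $y\to0^+$, the quotient
\[
\frac{N_Y(y)-N_Y(0)-N_Y'(0)\,y}{y^2}
\]
is bounded if $\beta$ is not obstructed, and tends to infinity if $\beta$ is obstructed at a double zero.
\end{lem}

\begin{proof}
Write $N=N_Y$, $q=q_Y$ and $l=\ell_q(\beta)$. Let $q^y$ be the differential on $Y$ with horizontal foliation $\alpha+y\beta$, so that $N(y)=\ell_{q^y}(\alpha)+y\ell_{q^y}(\beta)$. Applying \eqref{eq:lengtharea} to the metrics of $q$ and $q^y$ gives
\[
2yl\leq N(y)-N(0)\leq2y\,\ell_{q^y}(\beta).
\]
Since $q^y\to q$, we get $N'(0)=2l$, and the quotient is non-negative.

Suppose that $\beta$ is not obstructed. At each zero, push its geodesic vertically into the side of angle $\pi$. This produces a smooth simple closed curve transverse to the vertical foliation. Let $\omega$ be a closed $1$-form dual to this curve and supported in a thin neighborhood of it, with its sign chosen locally so that $\re\sqrt q\wedge\omega\geq0$. The forms $\re\sqrt q$ and $\im\sqrt q+y\omega$ define the flat surface obtained by lengthening each vertical leaf by $y$ whenever it crosses $\beta$. This amounts to inserting a horizontal cylinder of height $y$ along the geodesic, so the new horizontal foliation is $\alpha+y\beta$. As $\int\re\sqrt q\wedge\omega=l$, the Dirichlet principle gives
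\[
N(y)\leq\int_Y|\im\sqrt q+y\omega|^2=N(0)+2yl+y^2\int_Y|\omega|^2.
\]

Now suppose that $\beta$ goes straight across a double zero. Choose a coordinate there in which $\sqrt q=d(z^2)$ and $\beta$ runs along the real axis. Since $\beta$ is simple, it never goes straight across along the imaginary axis. Given $\eta>0$, choose a smooth function $\psi$ supported in the chart and equal to $1$ near $0$, with $\int|d\psi|^2\leq\eta$. For small $\varepsilon>0$, replacing $\re z^2$ by $\re z^2-\varepsilon\psi$ changes the vertical foliation of $q$ into a measured foliation $F$ that is still transverse to the horizontal one.

Reduced edge paths in the critical graph are quasi-transverse to $F$, so they realize their intersection numbers with it. The two real half-edges at the zero gain $\varepsilon$ in measure, and the two imaginary ones lose $\varepsilon$. A path that turns at the zero is thus unaffected, and
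\[
i(F,\alpha)=N(0),\qquad i(F,\beta)\geq l+2\varepsilon.
\]
Let $\rho$ be the norm of the $1$-form defining $F$. Then $\ell_\rho\geq i(F,\cdot)$, and $\area(\rho)\leq N(0)+\eta\varepsilon^2$ because $\re z^2$ is harmonic. By \eqref{eq:lengtharea},
\[
N(y)\geq N(0)+2yl+4y\varepsilon-\eta\varepsilon^2.
\]
For small $y$ we may take $\varepsilon=2y/\eta$, so the quotient is at least $4/\eta$. Since $\eta$ is arbitrary, it tends to infinity.
\end{proof}

From now on, $\lambda=\sum a_j\alpha_j$ is a multicurve with $\alpha_1=\alpha$ and $\alpha_2=\beta$. Choose $s_n\to\infty$ such that each $a_js_n/\ell(\alpha_j,X)$ is within $o(1)$ of an integer $m_{n,j}$. Let $\phi_n$ be the Dehn multitwist with these powers, in the direction of the earthquake. Then
\begin{equation}\label{eq:recurrent}
\phi_n^{-1}X_{s_n+t}\to X_t\quad\text{for every }t\in\RR.
\end{equation}
We next show that twisting forces an obstruction.

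\begin{lem}\label{lem:collision}
There is a $t\geq0$ such that $\beta$ is obstructed on $X_t$. Moreover, the marked graph $\Gamma_{X_t}$, considered without its metric, is not the same for all $t\geq0$.
\end{lem}

\begin{proof}
Fix a lift $\tilde\beta$, and consider the two components of the preimage of $S\setminus\lambda$ adjacent to it. In the boundary of each, pick a line other than $\tilde\beta$ and one of its endpoints. We get two ends $\xi$ and $\zeta$ of $\pi_1(\Sigma)$, one on each side of $\tilde\beta$.

In the planar tree $\tilde\Gamma_Y$, the rays from the axis $\tilde\beta$ to $\xi$ and to $\zeta$ leave it on opposite sides. Let $\Theta(Y)$ be the signed distance between their starting points, divided by $\ell_{q_Y}(\beta)$. The lengths of reduced loops in $\Gamma_Y$ are $q_Y$-lengths, so the marked metric graph $\Gamma_Y$ varies continuously in Outer space. Hence $\Theta$ is continuous.

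A lift of $\phi_n$ fixes $\xi$ and the ends of $\tilde\beta$, and moves $\zeta$ by $m_{n,2}$ periods along $\tilde\beta$. Thus $\Theta(\phi_nY)=\Theta(Y)\pm m_{n,2}$, and $\Theta(X_{s_n})$ is unbounded by \eqref{eq:recurrent}. This gives the second claim, since $\Theta$ is bounded over all metrics on a fixed marked graph.

It also shows that $\Theta(X_t)$ is an integer for some $t\geq0$. At that time, the ray to $\xi$ and the ray to a translate of $\zeta$ leave $\tilde\beta$ from the same vertex and on opposite sides. So $\beta$ is obstructed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By \eqref{eq:recurrent} and Proposition \ref{prop:thick}, the earthquake accumulates at
\[
\Big[\ext^{1/2}\Big(\sum_j\frac{a_j\,i(\gamma,\alpha_j)}{\ell(\alpha_j,X)}\,\alpha_j,\,X_t\Big)\Big]_\gamma
\]
for every $t$. As $\gamma$ ranges over $\ml$, the vector $(i(\gamma,\alpha_j))_j$ takes all non-negative values. So if the earthquake converges, then the functions $N_{X_t}$ are all proportional. This is the necessary condition of \cite[Proposition 4.1]{JiangSu}. By Lemmas \ref{lem:secondorder} and \ref{lem:collision}, it fails as soon as the following both hold:
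\begin{enumerate}[(i)]
\item for some $t$, the zeros on $\Gamma_{X_t}$ are simple;
\item for every $t$, the zeros on $\Gamma_{X_t}$ have order at most $2$.
\end{enumerate}

If $\Sigma$ is a one-holed torus, then $\Gamma_Y$ is either trivalent or a figure eight, so (ii) holds. If it were a figure eight for all $t$, then its marking would be constant by continuity, contrary to Lemma \ref{lem:collision}. So (i) holds too.

In general, for $m=1,2$, let $Z_m$ be the set of $Y$ such that $q_Y$ has a zero of order larger than $m$. A critical graph with $v$ vertices has $v+2g-2$ edges. The differentials $q_Y$ with a given marked critical graph are smoothly parametrized by the edge lengths and one twist, subject to the condition that both ends of the cylinder have the same length.

If this condition is non-trivial, the family has dimension $v+2g-2$. On $Z_m$ we have $v\leq4g-4-m$, so the dimension is at most $6g-6-m$. If the condition is trivial, then every edge borders both ends of the cylinder, so all zeros have even order. On $Z_m$ we then have $v\leq2g-1-m$, and the dimension $v+2g-1$ is at most $4g-2-m\leq6g-6-m$.

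Thus $Z_m$ is covered by countably many smooth images of manifolds of dimension at most $6g-6-m$. The twist flow is smooth, so $Z_1\cup\bigcup_{t\in\RR}E_{t\lambda}(Z_2)$ has Hausdorff dimension at most $6g-7$. Conditions (i) and (ii) hold for every $X$ outside this set.
\end{proof}

\section{Two ergodic examples}

We identify $\pml$ with the set of laminations of length $1$ on a fixed surface. In this section, a curve directing an earthquake is weighted accordingly. Call $(\alpha,\beta)$ a \emph{standard pair} if $\alpha$ and $\beta$ are disjoint curves with connected complement.

Both examples are limits of standard pairs under repeated Dehn twisting, in the spirit of \cite{LLR}. The next lemma gives two ways to perturb such a pair. The second one pinches a curve by twisting along a geodesic that spirals around it, a device also used in \cite{HOPP}.

\begin{lem}\label{lem:perturb}
Let $(\alpha,\beta)$ be a standard pair, let $K\subset\teich(S)$ be compact, let $\gamma$ be a curve, and let $\varepsilon>0$. Each of the following is satisfied by standard pairs $(\alpha',\beta')$ arbitrarily close to $(\alpha,\beta)$ in $\pml^2$.
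\begin{enumerate}[(i)]
\item We have $i(\alpha',\gamma)>0$, and $\dist(E_{t\alpha'}X,E_{t\alpha}X)<\varepsilon$ for all $X\in K$ and $t\geq0$.
\item For every $X\in K$, there is a $t>1/\varepsilon$ such that $\dist(E_{t\alpha'}X,[\beta'])<\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose disjoint curves $\alpha^*$ and $\beta^*$ such that $\alpha^*$ crosses $\alpha$ once and misses $\beta$, while $\beta^*$ crosses $\beta$ once and misses $\alpha$.

(i) The pairs $(\alpha_n,\beta_n)=(T_\alpha^n\alpha^*,T_\beta^n\beta^*)$ are standard and tend to $(\alpha,\beta)$. The Hausdorff limit of $\alpha_n$ consists of $\alpha$ and one leaf spiraling onto it, so it carries only the measure $\alpha$. If $Z_n\in K$ and $t_n\to\infty$, then $E_{t_n\alpha_n}Z_n$ and $E_{t_n\alpha}Z_n$ leave every compact set by \eqref{eq:quake}. Both therefore tend to $[\alpha]$ by Proposition \ref{prop:unique}. If $t_n$ is bounded instead, the distance between them tends to zero by continuity. This proves the uniform estimate for large $n$.

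If $\gamma\neq\beta$, we may assume that $\alpha^*$ crosses $\gamma$. This is automatic if $\gamma=\alpha$. Otherwise, move $(\alpha^*,\beta^*)$ by a high power of a pseudo-Anosov map of $S\setminus(\alpha\cup\beta)$. Then $\alpha_n$ crosses $\gamma$ for large $n$. If $\gamma=\beta$, perform the construction twice.

(ii) Let $\eta$ be a band sum of $\alpha^*$ and $\beta^*$ that crosses each of $\alpha$ and $\beta$ once. Then $(\eta,\beta^*)$ is a standard pair. Let $(\alpha_n,\beta_n)$ be its image under $T_\alpha^{\pm n^2}T_\beta^{\pm n}$, with signs to be chosen. These pairs tend to $(\alpha,\beta)$, and $i(\alpha_n,\kappa)=O(n^2)$ for every curve $\kappa$ (see \cite[Lemma 3.2]{FB}). The estimates below are uniform in $X\in K$.

The curve $\alpha_n$ crosses $\alpha$ and $\beta$ once each. It is disjoint from $T_\alpha^{\pm n^2}\alpha^*$ and $T_\beta^{\pm n}\beta^*$, so its twisting numbers about $\alpha$ and $\beta$ are $\pm n^2+O(1)$ and $\pm n+O(1)$. The two crossing angles are therefore exponentially close to $0$ or to $\pi$, according to the signs. Choose the signs so that the earthquake along $\alpha_n$ initially lengthens $\alpha$ and shortens $\beta$.

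Let $Y_n$ be obtained from $X$ by twisting a distance $\ell(\beta,X)$ along $\alpha_n$. With our normalization, $Y_n=E_{t_n\alpha_n}X$ where $t_n\to\infty$. The holonomy of $\beta$ on $Y_n$ is a product of two translations of length $\ell(\beta,X)$. Their axes cross, and their directions are opposite up to an exponentially small angle. Hence $\ell(\beta,Y_n)$ is exponentially small in $n$.

The lengths of all other curves on $Y_n$ are bounded below. For $\alpha$, this follows from convexity. For the rest, take $\alpha$, $\beta$ and finitely many curves filling their complement. These have constant intersection numbers with $\alpha_n$, hence bounded lengths on $Y_n$ by \eqref{eq:quake}. Every curve other than $\alpha$ and $\beta$ crosses one of them, so \eqref{eq:collar} applies.

For every curve $\kappa$ we have $\ell(\kappa,Y_n)=O(n^2)$ by \eqref{eq:quake}. Lemma \ref{lem:collars} now gives
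\[
\ext^{1/2}(\kappa,Y_n)=W_\beta\,i(\kappa,\beta)+O(n^2),
\]
where $W_\beta$ grows at least exponentially with $n$. So $Y_n\to[\beta]$ uniformly in $X\in K$. Since $[\beta_n]\to[\beta]$, (ii) holds for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Let $(K_m)$ be a compact exhaustion of $\teich(S)$ and let $(\gamma_m)$ list all curves. Let $\mathcal P$ be the closure of the set of standard pairs in $\pml^2$. Every $(\lambda,\nu)\in\mathcal P$ satisfies $i(\lambda,\nu)=0$. If $\lambda$ crosses every curve, then it is minimal and filling, so $\nu$ has the same support. If moreover $\nu\neq\lambda$, then $\lambda$ is not uniquely ergodic.

For the divergent example, let $U_m$ be the set of $(\lambda,\nu)\in\mathcal P$ such that
\begin{itemize}
\item $\lambda\neq\nu$ and $i(\lambda,\gamma_m)>0$;
\item for every $X\in K_m$, there is a $t>m$ with $\dist(E_{t\lambda}X,[\nu])<1/m$.
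\end{itemize}
Each condition is open, the second by compactness of $K_m$, and each is dense by Lemma \ref{lem:perturb}. So $U_m$ is open and dense.

The decomposable laminations form an $F_\sigma$ subset of $\pml$. Indeed, they are the union over $m$ of the compact sets of sums $s\xi+(1-s)\xi'$ with $\xi,\xi'\in\pml$, $i(\xi,\xi')=0$, $\dist(\xi,\xi')\geq1/m$ and $1/m\leq s\leq1-1/m$. The pairs with $\lambda$ indecomposable thus form a $G_\delta$ subset of $\mathcal P$, which is dense because it contains the standard pairs. By Baire's theorem, one such pair $(\lambda,\nu)$ lies in every $U_m$. Every earthquake directed by $\lambda$ accumulates at $[\nu]$. It also accumulates at $[\lambda]$ by Theorem \ref{thm:converge}, so it diverges.

For the convergent example, apply Lemma \ref{lem:perturb}(i) repeatedly to get standard pairs $(\alpha_m,\beta_m)$ with $i(\alpha_{m+1},\gamma_m)>0$ and
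\[
\dist(E_{t\alpha_{m+1}}X,E_{t\alpha_m}X)<2^{-m}\quad\text{for all }X\in K_m\text{ and }t\geq0.
\]
Take each perturbation so small that the pairs converge to some $(\lambda',\nu')$ with $\lambda'\neq\nu'$ and $i(\lambda',\gamma_m)>0$ for all $m$. For each $X$, the path $t\mapsto E_{t\lambda'}X$ is the uniform limit of the paths $t\mapsto E_{t\alpha_m}X$ with respect to $\dist$. Each of these converges as $t\to\infty$ by Theorem \ref{thm:converge}, so their uniform limit does too. Finally, $\lambda'$ is ergodic by Theorem \ref{thm:main}(a).
\end{proof}

\section{Concluding remark}

The only earthquakes on $S$ for which the conjectured divergence remains open are those in the exceptional set of Theorem \ref{thm:main}(b). We expect that set to be empty. Proving this by our method would require a substitute for Lemma \ref{lem:secondorder} that handles zeros of higher order and obstructions that persist along the whole path.

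\end{document}
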